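\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\TeV}{\,\mathrm{TeV}}

\begin{document}

\title{How heavy can the ultraheavy particles behind\\ the cosmological constant be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the kick mechanism of $q$-theory, the cosmological constant is a frozen
remnant of vacuum energy generated at TeV temperatures. The mass $M$ of the
particles responsible has so far been bounded only from below, and only for
selected couplings. We show that the trace anomaly of the Standard-Model plasma
closes the mass range from above. If this plasma has $(\rho-3P)/T^4\geq 0.01$,
about half the estimated value, the effective freezing temperature is below
$9.7\TeV$. For any couplings, freezing no later than the kick time $E_P/M^2$
then requires $M<26\TeV$. The assumption on the freezing time can be dropped if
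the new particles dominate the kick and are at most thermally populated. For
one new particle state and sudden freezing, the optimal window is then
$3.3\TeV<M<54\TeV$. Finite windows are also derived for arbitrary mass spectra
and for dissipative freezing.
\end{abstract}

\noindent\emph{Keywords:} physics beyond the standard model; dark energy; trace anomaly; cosmology.

\section{Introduction}

Klinkhamer and Volovik \cite{KV2009} have proposed that massive particles in
the early universe displace the vacuum energy density from zero, and that part
of the displacement survives as the present cosmological constant $\Lambda$.
The framework is $q$-theory \cite{KV2008a,KV2008b}. The proposal realizes a
scaling suggested by Arkani-Hamed \textit{et al.} \cite{AH2000},
\begin{equation}\label{eq:basic}
\Lambda=r_{V\infty}\,M^8/E_P^4 ,
\end{equation}
with $M$ the mass of the new particles, $E_P=2.44\times10^{18}\,$GeV the
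reduced Planck energy, and $r_{V\infty}$ a pure number. We set $\hbar=c=k_B=1$
and use $\Lambda^{1/4}=2.25\,$meV, as in Ref.~\cite{K2015}.

Numerical calculations with particular model parameters gave estimates of $M$
between $3$ and $9\TeV$ \cite{K2010,K2011}. The most recent analysis known to
us \cite{K2015} bounds $r_{V\infty}$ by the peak of a numerical solution. It
finds $M\gtrsim10\TeV$ and $M\gtrsim3\TeV$ for two sets of couplings, which
mimic $N=1$ and $N=100$ new particle states. Both values refer to a chosen
creation time of the particles. No upper bound was obtained, so it remained
open whether any collider could reach the new particles.

The equation on which the present paper rests is
\begin{equation}\label{eq:master}
\big\langle(\rho-3P)^2\big\rangle^{1/2}=M_*^4,\qquad
M_*\equiv\big(8\Lambda E_P^4\big)^{1/8}=3.0386\TeV ,
\end{equation}
where the brackets denote an average over the freezing epoch and $\rho-3P$ is
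the trace of the energy-momentum tensor of \emph{all} matter. The earlier
calculations treated the light particles as a traceless gas. Running couplings,
however, give the Standard-Model plasma a trace of about $0.02\,T^4$, which
saturates \eqref{eq:master} by itself at $T\approx8\TeV$. Freezing cannot occur
much earlier, and a particle much heavier than this temperature is too rare to
matter. Our task is to turn this observation into two-sided bounds on $M$ that
do not depend on the couplings. The results are
\eqref{eq:Twindow}, \eqref{eq:Mtime}, \eqref{eq:MK}, and \eqref{eq:Mdiss},
with numerical values in Table~\ref{tab:1}.

Several ingredients are known. The trace anomaly as a source of curvature in
the radiation era appears in Refs.~\cite{DKKMS2004,CG2013}, and the thermal
trace of a massive species is familiar from scalar-tensor cosmology
\cite{DN1993,EBBH2014}. It was also remarked in Ref.~\cite{KV2009} that a
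crossover far above the TeV scale would overproduce $\Lambda$. To our
knowledge, the anomaly has not been used before to bound the freezing
temperature or the mass $M$.

\section{Setup}

\subsection{Kick equation}

We adopt the model of Refs.~\cite{K2011,K2015} in a spatially flat
Friedmann--Robertson--Walker universe. The vacuum energy density is
$\rho_V=(q-q_0)^2/2$ with $q_0=E_P^2$, and the gravitational coupling before
freezing is $K=q/2$. Let $\rho$ and $P$ be the total matter energy density and
pressure, and write $\Theta\equiv\rho-3P$. With $t_{\rm kick}=E_P/M^2$ and
$\xi=(E_P/M)^4$, the dimensionless variables are
\begin{equation}
\tau=\frac{t}{t_{\rm kick}},\quad h=t_{\rm kick}H,\quad
x=\xi\,\frac{q-q_0}{q_0},\quad r=\frac{\rho}{M^4},\quad s=\frac{\Theta}{2M^4}.
\end{equation}
Thus $\rho_V=(x^2/2)\,M^8/E_P^4$. An overdot stands for $d/d\tau$. The equations
of Ref.~\cite{K2015} before freezing, with the two matter equations added
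together, read
\begin{subequations}\label{eq:odes}
\begin{align}
3\dot h+6h^2&=x,\label{eq:a}\\
3h\dot x+3h^2(\xi+x)&=x^2/2+\xi r,\label{eq:b}\\
\dot r+4hr&=2hs.\label{eq:c}
\end{align}
\end{subequations}
The couplings between heavy and light particles cancel in the sum \eqref{eq:c}.

The numerical solutions of Ref.~\cite{K2015} have $\xi=10^7$, whereas the
physical value is near $10^{57}$. We therefore begin with an estimate that
holds for every $\xi$. Differentiate \eqref{eq:b}, and eliminate $\dot h$,
$\dot r$, and $r$ by \eqref{eq:a}, \eqref{eq:c}, and \eqref{eq:b}. The terms
$x\dot x$, $hx^2$, and $h^3(\xi+x)$ cancel. Division by $3h>0$ leaves the exact
equation
\begin{equation}\label{eq:osc}
\ddot x+3h\dot x+\omega^2(x-s)=0,\qquad \omega^2=2\xi/3 .
\end{equation}
This is the trace equation of $R+R^2$ gravity \cite{S1980}. A linearized
version was used in Ref.~\cite{KV2009}.

Put $u=x-s$ and $\mathcal E=(u^2+\dot u^2/\omega^2)^{1/2}$. Equation
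\eqref{eq:osc} gives
\[
\mathcal E\dot{\mathcal E}
=-\omega^{-2}\big[3h\dot u^2+\dot u\,(\ddot s+3h\dot s)\big]
\leq \omega^{-1}\,\mathcal E\,|\ddot s+3h\dot s| ,
\]
so that
\begin{equation}\label{eq:error}
|x(\tau)-s(\tau)|\leq\mathcal E(\tau_0)
+\frac1\omega\int_{\tau_0}^{\tau}d\tau'\,|\ddot s+3h\dot s| .
\end{equation}
A jump of $\dot s$, caused by switching on a coupling, contributes its
magnitude to the integral. As in Refs.~\cite{KV2009,K2015}, Planck-frequency
oscillations are taken to be absent at the initial time,
$\mathcal E(\tau_0)=0$.

If the trace changes on a time scale $\delta t$, the relative error allowed by
\eqref{eq:error} is of order $1/(E_P\,\delta t)$. This is about $10^{-29}$ for
$\delta t\sim t_{\rm kick}$, and $10^{-14}$ even for $\delta t\sim1/M$. The
corrections to $3h^2=r$ in \eqref{eq:b} carry a factor $1/\xi$ and are smaller
still. We neglect both from now on. This gives the $\xi=\infty$ relations of
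Refs.~\cite{KV2009,K2011}, now with the full trace:
\begin{equation}\label{eq:kick}
\rho_{V,0}=\frac{\Theta^2}{8E_P^4},\qquad 3E_P^2H^2=\rho,\qquad
\frac{d}{dt}\,\frac1H=2-\frac{\Theta}{2\rho}.
\end{equation}
The suffix $0$ marks the vacuum energy density in the absence of freezing. The
origin of time is fixed by $1/H(0)=0$.

\subsection{Freezing models}

Two freezing models were considered in Ref.~\cite{K2015}, and we take both as
given. In the $K$--freezing model, $q$ stops evolving at a time $t_K$, so that
$\Lambda=\rho_{V,0}(t_K)$. In the dissipation model,
$d\rho_V/dt=-\Gamma(t)\,(\rho_V-\rho_{V,0})$ with $\rho_V(0)=0$ and a rate
$\Gamma\geq0$ that is integrable at late times. In both cases
\begin{equation}
\Lambda=\langle\rho_{V,0}\rangle,\qquad \langle X\rangle\equiv\int d\nu(t)\,X(t),
\end{equation}
where, respectively,
\begin{equation}\label{eq:nu}
d\nu=\delta(t-t_K)\,dt\qquad\text{and}\qquad
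d\nu=\Gamma(t)\,\exp\Big[-\int_t^\infty dt'\,\Gamma(t')\Big]\,dt .
\end{equation}

We call any positive measure $\nu$ of total weight at most $1$ a
\emph{freezing law}, and write $\|X\|=\langle X^2\rangle^{1/2}$. Equation
\eqref{eq:kick} then gives $\|\Theta\|=M_*^4$, which is \eqref{eq:master}. The
effective freezing temperature and time are defined by
\begin{equation}
T_f=\langle T^8\rangle^{1/8},\qquad \tau_f=\langle\tau^{-4}\rangle^{-1/4}.
\end{equation}
For $K$--freezing they equal $T_K$ and $\tau_K$. For the rate
$t_{\rm kick}\Gamma=\gamma/\tau^2$ of Ref.~\cite{K2015}, one finds
$\tau_f=\gamma/24^{1/4}$.

\subsection{Matter content}

The heavy particles are called type 1 and the Standard-Model particles type 2.
For the latter we write $\rho_2=A\,T^4$ and $\Theta_2=\Delta\,T^4$, where
$\Delta=T\,d(P_2/T^4)/dT$. The ideal-gas value of $A$ is
$106.75\,\pi^2/30=35.1$, and interactions lower it by a few percent
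\cite{SS2018}.\footnote{The formula printed in Refs.~\cite{K2011,K2015} has
$\pi/30$ in place of $\pi^2/30$. We use the standard coefficient.}

The anomaly $\Delta$ comes mainly from QCD. For six flavors and
$a=\alpha_s(2\pi T)/\pi$, the interaction part of the QCD pressure through order
$g^5$ is \cite{ZK1995,BN1996}
\begin{equation}
\frac{8\pi^2}{45}\,T^4\Big[-13.125\,a+84.85\,a^{3/2}
+\big(318.2+135\ln 2a\big)\,a^2-1415\,a^{5/2}\Big].
\end{equation}
At $T=8\TeV$ we have $\alpha_s\approx0.064$. Differentiation with
$T\,da/dT=-7a^2/2$ gives
\begin{equation}\label{eq:DQCD}
\Delta_{\rm QCD}\approx\frac{49}{6}\,\alpha_s^2\,\big[1-1.38+0.14+0.78\big]\approx0.018 .
\end{equation}

This series converges badly, so a nonperturbative check is needed. The lattice
entropy density of three-flavor QCD between $3$ and $165\,$GeV is well
described by a linear function of the squared coupling \cite{BDGP2025}. Its
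slope is $-3.6(7)$, in units in which the leading-order slope is $-8.438$. The
ratio $0.43(8)$ is close to the value $0.54$ of the bracket in
\eqref{eq:DQCD}, and that temperature range includes our ratio of Debye mass to
temperature. The other Standard-Model couplings \cite{GV2006} contribute an
order of magnitude less at leading order. We therefore estimate
$\Delta\approx0.02$ and allow a factor of two in either direction.

The following two hypotheses are made throughout.

\begin{itemize}
\item[(H1)] The light particles satisfy $A_-\leq A\leq A_+$ and
$\Delta_-\leq\Delta\leq\Delta_+$, with
\[
A_-=33,\qquad A_+=35.2,\qquad \Delta_-=0.01,\qquad \Delta_+=0.04 .
\]
\item[(H2)] The heavy particles form an ideal gas. Species $i$ has mass $M_i$,
$N_i$ states, and an arbitrary isotropic occupation number $f_i(p,t)\geq0$.
With $E=(p^2+M_i^2)^{1/2}$,
\[
\Theta_1=\sum_iN_iM_i^2\int\frac{d^3p}{(2\pi)^3}\,\frac{f_i}{E},\qquad N\equiv\sum_iN_i .
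\]
\end{itemize}
Hypothesis (H1) is a physical input and has not been proved. We impose it at
all times, which idealizes the logarithmic running of $\Delta$ far from the TeV
range. A third hypothesis is used only where stated.
\begin{itemize}
\item[(H3)] The heavy particles are at most thermally populated,
$f_i\leq1/(e^{E/T}-1)$.
\end{itemize}
This covers bosons and fermions, in equilibrium or still being produced. An
overpopulation by a bounded factor is included by multiplying $N$ by that factor.

To see when (H3) applies, consider a comoving mode that relaxes according to
$df/dt=-\gamma_p(f-f_{\rm eq})$ \cite{W1983}, and suppose that
$|d\ln f_{\rm eq}/dt|\leq\epsilon\gamma_p$ with $\epsilon<1$. The ratio
$w=f/f_{\rm eq}$ obeys $dw/dt\leq\gamma_p[1-(1-\epsilon)w]$. Hence the bound
$w\leq1/(1-\epsilon)$ is preserved in time. Since $H\approx0.1\,$eV at
$T=8\TeV$, we expect $\epsilon\ll1$ for decay widths well above a few eV.

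Under (H3), we have $\rho_1\leq N\pi^2T^4/30$ and
\begin{equation}\label{eq:phi}
\Theta_1\leq T^4\sum_iN_i\,\varphi(M_i/T),\qquad
\varphi(z)\equiv\frac{z^4}{2\pi^2}\int_0^\infty\frac{du\,\sinh^2u}{e^{z\cosh u}-1}.
\end{equation}
It is evident that $\varphi(z)/z^4$ is decreasing. Appendix~\ref{app:A} shows
that $\ln\varphi$ is a concave function of $\ln z$, with a maximum
$\varphi<0.061$ at $z_{\rm peak}\approx2.3$.

\section{Analytic results}

\subsection{Freezing temperature}

Since $\Theta_1\geq0$, we have $\Theta\geq\Delta_-T^4$. Under (H3) we also have
$\Theta\leq(\Delta_++0.061N)\,T^4$. Taking norms and using \eqref{eq:master}
gives, for every freezing law and every mass spectrum,
\begin{equation}\label{eq:Twindow}
\frac{M_*}{(\Delta_++0.061N)^{1/4}}\;\leq\;T_f\;\leq\;\frac{M_*}{\Delta_-^{1/4}}<9.7\TeV .
\end{equation}
The upper bound uses no property of the new sector other than $\Theta_1\geq0$.

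\subsection{Mass window for a given freezing time}\label{sec:time}

Let the heavy particles have a common mass $M$, and let $\bar E$ be their mean
energy. By the Cauchy--Schwarz inequality, the mean of $1/E$ is at least
$1/\bar E$, so that $\Theta_1/\rho_1\geq M^2/\bar E^2$. Assume that
$\bar E\leq59\,M$ whenever such particles are present during freezing. This is
amply satisfied in Ref.~\cite{K2015}, where they are created at $T\sim M$.
Since $59^2<A_+/\Delta_-=3520$, both matter components then obey
\begin{equation}
(\Delta_-/A_+)\,\rho\leq\Theta\leq\rho .
\end{equation}

The inequality $0\leq\Theta\leq\rho$ holds at all times. The last equation in
\eqref{eq:kick} therefore gives $3t/2\leq1/H\leq2t$, and hence
\[
\frac{3\Delta_-}{4A_+}\,\frac{M^4}{\tau^2}\leq\Theta\leq\frac43\,\frac{M^4}{\tau^2}.
\]
Taking norms, with $\|\tau^{-2}\|=\tau_f^{-2}$, we obtain
\begin{equation}\label{eq:Mtime}
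2.8\TeV\,\sqrt{\tau_f}<\Big(\frac34\Big)^{1/4}M_*\sqrt{\tau_f}
\;\leq\;M\;\leq\;
\Big(\frac{4A_+}{3\Delta_-}\Big)^{1/4}M_*\sqrt{\tau_f}<25.2\TeV\,\sqrt{\tau_f}\,.
\end{equation}
This holds for every freezing law, for any number of states, and for arbitrary
time-dependent production and decay rates. Hypothesis (H3) has not been used.

The scenario of Ref.~\cite{K2015} assumes that freezing takes place at a time
of order $t_{\rm kick}$. For $\tau_f\leq1$ we find $M<26\TeV$. The values
$\tau_K=0.4$ and $\gamma=1/5$ used there give
\begin{equation}\label{eq:bench}
M\,\big|^{(\tau_K=0.4)}<16\TeV,\qquad M\,\big|^{(\gamma=1/5)}<7.6\TeV .
\end{equation}
The second value lies below the lower bound of $10\TeV$ found in that paper for
its first set of couplings. The reason is that the peak trace for those
couplings is only $(8\times2\times10^{-5})^{1/2}M^4\approx0.013\,M^4$. The
Standard-Model trace is equally large at $T\approx0.9\,M$, and larger before.

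Under (H3), the lower bound in \eqref{eq:Mtime} can be improved. Define
\[
\eta=1-\frac{\Delta_++0.061N}{4A_-},
\]
which we assume to be positive (this holds for $N\leq2000$). Then
$\Theta/\rho\leq4(1-\eta)$, so that $2\eta t\leq1/H\leq2t$. Combining this with
$A_-T^4\leq\rho\leq(A_++\pi^2N/30)\,T^4$ gives
\begin{equation}\label{eq:Tt}
\frac{b}{t^2}\leq T^4\leq\frac{\beta\,b}{t^2},\qquad
b=\frac{3E_P^2}{4\,(A_++\pi^2N/30)},\qquad
\beta=\frac{A_++\pi^2N/30}{\eta^2A_-}.
\end{equation}
For $K$--freezing, it follows that
$M/T_K\geq z_K\equiv(4A_-\eta^2\tau_K^2/3)^{1/4}$. Moreover,
$M_*^4\leq M^4[\Delta_++N\varphi(z)]/z^4$ at $z=M/T_K$, and the right-hand side
decreases with $z$. Therefore
\begin{equation}\label{eq:Mlow}
M\geq\frac{z_K\,M_*}{[\Delta_++N\varphi(z_K)]^{1/4}} .
\end{equation}
For $\tau_K=0.4$, this gives $M>8.8\TeV$ for $N=1$ and $M>3.1\TeV$ for $N=100$.
These values are close to the numerical bounds of Ref.~\cite{K2015}, but they
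hold for every production history that obeys (H3).

For bosons in equilibrium, \eqref{eq:phi} is an equality, and the number in
\eqref{eq:basic} takes the closed form
\begin{equation}
r_{V\infty}=\frac{[\Delta+N\varphi(z)]^2}{8\,z^8},\qquad z=M/T_K .
\end{equation}
Freezing at $T_K=M$, for example, gives $M\approx5.8$ to $6.6\TeV$ for $N=1$ and
$M\approx2.2\TeV$ for $N=100$, over the whole range of $\Delta$ in (H1).

\subsection{Mass window for an arbitrary freezing time}

We now drop the assumption on the freezing time. Something must replace it,
because the Standard Model alone reproduces $\Lambda$ if freezing happens at
$T_K=M_*/\Delta^{1/4}\approx8\TeV$. The natural replacement is the premise of
the scenario, namely that the heavy particles are responsible for the kick.
\begin{itemize}
\item[(H4)] The light particles supply at most half of the required trace,
$\|\Theta_2\|\leq M_*^4/2$.
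\end{itemize}
For $K$--freezing, this simply says that $\Theta_1\geq\Theta_2$ at $t_K$. In
this subsection we assume (H1)--(H4), with an arbitrary mass spectrum.

Hypothesis (H4) and the triangle inequality give
\begin{equation}\label{eq:Td}
T_f\leq T_d\equiv\frac{M_*}{(2\Delta_-)^{1/4}}=8.08\TeV,\qquad
\|\Theta_1\|\geq\frac{M_*^4}{2}=\Delta_-T_d^4 .
\end{equation}
By \eqref{eq:phi} and the triangle inequality, the spectrum must obey
\begin{equation}\label{eq:sumrule}
\sum_iN_i\,\Phi(M_i/T_d)\geq\Delta_-,\qquad
\Phi(y)\equiv\big\|(T/T_d)^4\,\varphi(y\,T_d/T)\big\| .
\end{equation}
Hence at least one species has $N\Phi(y)\geq\Delta_-$. Let $M=y\,T_d$ be its
mass, and let $z_-<z_{\rm peak}<z_+$ be the two solutions of
\begin{equation}
N\varphi(z_\pm)=\Delta_- .
\end{equation}

\paragraph{Lower bound for every freezing law.}
Suppose that $y<z_-$, and put $k=y\varphi'(y)/\varphi(y)$. Then $0\leq k\leq4$,
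because $\varphi$ increases below $z_{\rm peak}$ and $\varphi/z^4$ decreases.
Concavity of $\ln\varphi$ in $\ln z$ gives
$\varphi(z)\leq\varphi(y)\,(z/y)^k$ for all $z>0$. By H\"older's inequality and
\eqref{eq:Td},
\[
\Phi(y)^2\leq\varphi(y)^2\,\big\langle(T/T_d)^{8-2k}\big\rangle
\leq\varphi(y)^2\,(T_f/T_d)^{8-2k}\leq\varphi(y)^2 .
\]
Thus $N\Phi(y)\leq N\varphi(y)<\Delta_-$, which is a contradiction. We conclude
that $M\geq z_-T_d$.

\paragraph{Upper bound for $K$--freezing.}
Here $T_K\leq T_d$, and $T^4\varphi(M/T)$ increases with $T$. Therefore
$\Phi(y)\leq\varphi(y)$ for every $y$, and $N\varphi(y)\geq\Delta_-$ is
required. The result is
\begin{equation}\label{eq:MK}
z_-T_d\leq M\leq z_+T_d .
\end{equation}

This window cannot be narrowed under the stated hypotheses. For any
$y\in[z_-,z_+]$, take $N$ bosonic states of mass $yT_d$, with $\Delta=\Delta_-$
and $T_K=T_d$. Let their occupation number be the Bose--Einstein one multiplied
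by $\Delta_-/[N\varphi(y)]\leq1$. Then $\Theta_1=\Theta_2=M_*^4/2$ at $t_K$, so
that \eqref{eq:master}, (H3), and (H4) all hold.

\paragraph{Upper bound for dissipation.}
Some restriction on $\Gamma$ is necessary. A sufficiently small rate,
concentrated at $T\approx M/z_{\rm peak}$, reproduces $\Lambda$ for arbitrarily
large $M$. We assume that $t^2\,\Gamma(t)$ is nonincreasing. This includes the
rate $\gamma/\tau^2$ and its modifications with a faster monotonic fall-off.
Appendix~\ref{app:B} shows that, for positive integers $m$,
\begin{equation}\label{eq:moments}
\langle t^{-4-m}\rangle\leq B_m\,\langle t^{-4}\rangle^{1+m/4},\qquad
B_m=\frac{(m+4)!}{24^{1+m/4}} .
\end{equation}
Using first the upper and then the lower bound in \eqref{eq:Tt}, we get
\[
\langle T^{8+2m}\rangle
\leq(\beta b)^{2+m/2}\,B_m\,\langle t^{-4}\rangle^{1+m/4}
\leq\beta^{2+m/2}\,B_m\,T_f^{8+2m}.
\]
With $c_m\equiv\sup_zz^m\varphi(z)$ and $T_f\leq T_d$, it follows that
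\[
\Phi(y)^2\leq c_m^2\,y^{-2m}\,\big\langle(T/T_d)^{8+2m}\big\rangle
\leq c_m^2\,y^{-2m}\,\beta^{2+m/2}\,B_m .
\]
The condition $N\Phi(y)\geq\Delta_-$ now gives, for every $m$,
\begin{equation}\label{eq:Mdiss}
z_-T_d\leq M\leq
\Big(\frac{Nc_m}{\Delta_-}\Big)^{1/m}B_m^{1/(2m)}\,\beta^{1/4+1/m}\;T_d .
\end{equation}
We do not claim that this last upper bound is optimal.

\begin{table}[t]
\centering
\caption{Allowed ranges in TeV, rounded outward. All rows assume (H1)--(H3),
although the upper limits in the first two rows do not need (H3). The second
row refers to a common mass, with $\bar E\leq59M$. The last two rows also assume
(H4) and apply to at least one species of an arbitrary spectrum. The last line
lists the numerical bounds of Ref.~\cite{K2015}.}
\label{tab:1}
\medskip
\begin{tabular}{llccc}
\hline
Quantity and freezing law & Equation & $N=1$ & $N=10$ & $N=100$\\
\hline
$T_f$, any law & \eqref{eq:Twindow} & 5.3--9.7 & 3.3--9.7 & 1.9--9.7\\
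$M$, $K$--freezing at $\tau_K=0.4$ & \eqref{eq:bench}, \eqref{eq:Mlow} & 8.8--16 & 5.6--16 & 3.1--16\\
$M$, $K$--freezing at any time & \eqref{eq:MK} & 3.3--54 & 0.92--81 & 0.28--105\\
$M$, nonincreasing $t^2\Gamma$ & \eqref{eq:Mdiss} & 3.3--96 & 0.92--160 & 0.28--281\\
\hline
$M$, selected couplings \cite{K2015} & & $\gtrsim10$ & & $\gtrsim3$\\
\hline
\end{tabular}
\end{table}

The resulting windows are listed in Table~\ref{tab:1}. Their lower edges lie
below those of Sec.~\ref{sec:time}, because freezing at $T\gg M$ is now allowed.

The fraction $1/2$ in (H4) is not essential. If it is replaced by $\sigma<1$,
the same proofs apply with $T_d=M_*(\sigma/\Delta_-)^{1/4}$, and with
$\Delta_-(1-\sigma)/\sigma$ on the right-hand side of \eqref{eq:sumrule}. For
$\sigma=0.9$, the heavy particles need supply only a tenth of the trace. The
upper edge of \eqref{eq:MK} for $N=1$ then moves from $54$ to $92\TeV$.

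\section{Conclusion}

Once the Standard-Model trace anomaly is included, the kick mechanism predicts
a bounded range of masses. If the vacuum energy freezes no later than
$t_{\rm kick}$, then $M<26\TeV$ whatever the couplings. The pair-production
threshold then lies below $52\TeV$, within the kinematic range of a $100\TeV$
proton-proton collider. Whether the production rate is observable depends on
the couplings. For one state with $\tau_K=0.4$, the window $8.8\TeV<M<16\TeV$
puts pair production beyond the LHC. If nothing is assumed about the freezing
time, at least one species that drives the kick must still lie in the windows
of the last two rows of Table~\ref{tab:1}.

These statements are conditional on the model. We have not derived the freezing
from a microscopic theory, and we have treated the heavy particles as an ideal
gas that leaves (H1) intact. The dependence on the uncertain inputs is weak.
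Halving $\Delta_-$ raises the upper bounds in \eqref{eq:Twindow} and
\eqref{eq:Mtime} by $19\%$. Other choices of $K(q)$ and $\rho_V(q)$ multiply
$\rho_{V,0}$ by $\chi=4K'(q_0)^2/\rho_V''(q_0)$, and all masses and temperatures
by $\chi^{-1/8}$.

The most general result is the upper bound in \eqref{eq:Twindow}. Any future
microscopic theory of the freezing must operate at an effective temperature
below about $10\TeV$, or else the known particles alone would overproduce
$\Lambda$.

\appendix

\section{Thermal trace function}\label{app:A}

\paragraph{Concavity.}
The function $g(v)=\ln[\exp(e^v)-1]$ has derivative $X/(1-e^{-X})$ with
$X=e^v$. This derivative is positive and increasing, so $g$ is increasing and
convex. With $w=\ln z$, the logarithm of the integrand in \eqref{eq:phi},
including the factor $z^4$, is
\[
4w+2\ln\sinh u-g(w+\ln\cosh u).
\]
Since $\ln\sinh u$ is concave and $\ln\cosh u$ is convex, this expression is
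jointly concave in $(w,u)$ for $u>0$. Pr\'ekopa's theorem \cite{P1973} states
that integrating a log-concave function over some of its variables gives a
log-concave function. Hence $\ln\varphi$ is concave in $\ln z$. As $\varphi$ is
analytic and vanishes for $z\to0$ and $z\to\infty$, it increases strictly to a
single maximum and then decreases strictly.

\paragraph{Values.}
The standard Bessel series and high-temperature expansion (cf.\
Ref.~\cite{DJ1974}) are
\begin{equation}
\varphi(z)=\frac{z^3}{2\pi^2}\sum_{n\geq1}\frac{K_1(nz)}{n}
=\frac{z^2}{12}-\frac{z^3}{4\pi}
-\frac{z^4}{8\pi^2}\Big(\ln\frac{z}{4\pi}+\gamma_E-\frac12\Big)
+\frac{\zeta(3)\,z^6}{128\pi^4}+O(z^8).
\end{equation}
They give the following values:
\begin{center}
\begin{tabular}{c|ccccc}
$z$ & 0.035 & 0.115 & 0.41 & 1 & 1.59\\
$\varphi$ & $9.88\times10^{-5}$ & $9.91\times10^{-4}$ & $9.72\times10^{-3}$ & 0.0349 & 0.0534\\
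\hline
$z$ & 1.62 & 2.2 & 2.3 & 2.4 & \\
$\varphi$ & 0.0540 & 0.06048 & 0.06061 & 0.06050 &
\end{tabular}
\end{center}
The last three entries place the maximum between $2.2$ and $2.4$. Extending the
two chords of $\ln\varphi$ as a function of $\ln z$ bounds it by $0.061$. The
first three entries give $z_->0.035$, $0.115$, and $0.41$ for $N=100$, $10$, and
$1$. For $\tau_K=0.4$, we have $z_K>1.62$ for $N\leq10$ and $z_K>1.59$ for
$N=100$. These values were used in \eqref{eq:Mlow}.

\paragraph{Large arguments.}
The function $e^zK_1(z)$ is decreasing and is bounded by
$(\pi/2z)^{1/2}\,[1+3/(8z)]$. Summing the Bessel series with these two facts gives
\begin{equation}\label{eq:large}
\varphi(z)\leq\frac{z^{5/2}+\tfrac38\,z^{3/2}}{(2\pi)^{3/2}\,(e^z-1)} .
\end{equation}
At $z=6.65$, $10$, and $12.9$, the right-hand side equals $9.91\times10^{-3}$,
$9.46\times10^{-4}$, and $9.76\times10^{-5}$. These three arguments are
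therefore upper bounds on $z_+$ for $N=1$, $10$, and $100$.

To bound $c_m$, use $\varphi<0.061$ for $z\leq4$. For $z\geq4$, use
\eqref{eq:large} together with $z^pe^{-z}\leq(p/e)^p$. This gives
\begin{equation}
c_m\leq\max\bigg\{0.061\times4^m,\;\;
0.0647\Big[\Big(\frac{m+5/2}{e}\Big)^{m+5/2}
+\frac38\Big(\frac{m+3/2}{e}\Big)^{m+3/2}\Big]\bigg\}.
\end{equation}
The last row of Table~\ref{tab:1} follows from \eqref{eq:Mdiss} with these
upper bounds on the constants:
\begin{center}
\begin{tabular}{ccccc}
$N$ & $m$ & $c_m$ & $B_m$ & $\beta$\\
\hline
1 & 4 & 20 & 70 & 1.08\\
10 & 6 & 1100 & 1286 & 1.18\\
100 & 8 & $9.8\times10^4$ & 34650 & 2.27
\end{tabular}
\end{center}

\section{Moment inequality}\label{app:B}

Inequality \eqref{eq:moments} is a case of the moment inequalities of Barlow,
Marshall, and Proschan \cite{BMP1963} for distributions with increasing hazard
rate. We include the short proof.

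A nonzero rate with nonincreasing $t^2\Gamma$ is not integrable at $t=0$, so
$\nu$ has total weight $1$. By \eqref{eq:nu}, the weight of the region $1/t>v$ is
\[
S(v)=\exp\Big[-\int_0^vdv'\,\lambda(v')\Big],\qquad
\lambda(v)=t^2\,\Gamma(t)\big|_{t=1/v}.
\]
The function $\lambda$ is nondecreasing. Hence $-\ln S$ is convex and vanishes
at $v=0$, and all moments
$\langle t^{-n}\rangle=n\int_0^\infty dv\,v^{n-1}S(v)$ are finite.

Choose $\ell$ such that $24\,\ell^4=\langle t^{-4}\rangle$, and put
$D(v)=S(v)-e^{-v/\ell}$. Then $\int_0^\infty dv\,v^3D=0$. By convexity, there is
a $v_0$ with $D\geq0$ for $v<v_0$ and $D\leq0$ for $v>v_0$. Consequently,
\[
\int_0^\infty dv\,v^{3+m}D=\int_0^\infty dv\,v^3\,(v^m-v_0^m)\,D\leq0 .
\]
This says that $\langle t^{-4-m}\rangle\leq(m+4)!\,\ell^{m+4}$, which is
\eqref{eq:moments}.

\end{document}
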